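\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\w}[1]{\langle #1\rangle}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\begin{document}
\title{Failure of base change in Schur-Weyl reciprocity between the quantum superalgebra and the Iwahori-Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the dimension of the centralizer of $U_q^\sigma(\gl(m,n))$ on $V^{\otimes r}$ is independent of the base field and of $q$, for every $r$, if and only if $\min(m,n)\le1$. More precisely, let $m,n\ge2$ and let the quantum characteristic $\ell$ satisfy $3\le\ell<m+n$. Then for all large $r$ the dimension exceeds its generic value, and the excess grows exponentially. In particular, in characteristic $p$ with $2<p<m+n$, the supergroup $\GL(m|n)$ has tensor invariants which do not come from characteristic zero. This gives a negative solution, for every odd prime, to a problem of Coulembier, Etingof, Kleshchev and Ostrik.
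\end{abstract}

\section{Introduction}
The tensor invariants of the general linear group are the same over every field. De Concini-Procesi \cite{DP} proved that the centralizer of $\GL(m)$ on $V^{\otimes r}$ is spanned by the symmetric group and that its dimension does not depend on the characteristic. Du-Parshall-Scott \cite{DPS} obtained the corresponding result for the quantum group and the Iwahori-Hecke algebra at every value of $q$.

In the super case, Schur-Weyl reciprocity in characteristic zero is due to Sergeev \cite{Ser} and Berele-Regev \cite{BR}. Its $q$-analogue over $\mathbb{Q}(q)$ is due to Moon \cite{Moon} and Mitsuhashi \cite{Mit}. By \cite[Theorems 4.4 and 5.1]{Mit}, the centralizer of $U_q^\sigma(\gl(m,n))$ on $V^{\otimes r}$ is the image of the Iwahori-Hecke algebra, and its dimension is
\begin{equation}\label{generic}
c(m,n;r)=\sum_{\pi\in H(m,n;r)}d(\pi)^2 .
\end{equation}
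Here $H(m,n;r)$ is the set of partitions $\pi$ of $r$ with $\pi_{m+1}\le n$, and $d(\pi)$ is the number of standard tableaux of shape $\pi$.

The other centralizer, the Schur superalgebra, has been studied in positive characteristic and at roots of unity in \cite{Don}, \cite{BK} and \cite{DLZ}. The centralizer of the supergroup is harder to control. Coulembier-Etingof-Kleshchev-Ostrik \cite{CEKO} found that in odd characteristic $p$ the symmetric group fails to span it in some degree whenever $mn\ne0$ and $m+n\ge p$. The extra invariants which they exhibit still come from characteristic zero: they are elements of $\mathbb{Z}\mathfrak{S}_r$ divided by powers of $p$. They proposed a way to repair the first fundamental theorem along these lines. Its first step is to show that $\dim\End_{\GL(m|n)}(V^{\otimes r})$ does not depend on $p$. They verified this for $(m,n,p,r)=(2,1,3,5)$, and for $\GL(1|1)$ it follows from their surjectivity theorem.

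In this paper, we determine the pairs $(m,n)$ for which this independence holds. If $\min(m,n)\le1$, the dimension is \eqref{generic} over every field and for every $q$ (Theorem \ref{small}). For all other pairs the independence is false. Our main result (Theorem \ref{main}) states that if $m,n\ge2$ and the quantum characteristic satisfies $3\le\ell<m+n$, then
\begin{equation}\label{excess}
\dim\End_{U_q^\sigma(\gl(m,n))}(V^{\otimes r})\ \ge\ c(m,n;r)+d(\kappa)^{2\lfloor(r-r_0)/|\kappa|\rfloor}\qquad(r\ge r_0).
\end{equation}
Here $\kappa$ is an explicit $\ell$-core with $d(\kappa)\ge2$, and $r_0=|\kappa|+2\ell$. The case $q=1$, $\ell=p$ is included. Hence in this range no choice of a lattice in $\mathbb{Q}\mathfrak{S}_r$ yields all the invariants. For $\GL(2|2)$ in characteristic $3$, such new invariants exist in every degree $r\ge11$.

We obtain them by finding two direct summands of $V^{\otimes r}$ whose generic fibres have no common constituent, together with a nonzero homomorphism between their reductions. The summands lie in a block of weight two. Its choice is suggested by the wreath product structure of Rouquier blocks \cite{CK}, although we isolate only one runner of the abacus and do not use that structure. The decomposition numbers of weight two are known by Richards \cite{Ric}; we derive the few facts we need directly.

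\section{The integral form and its centralizer}
Let $\cZ=\mathbb{Z}[q,q^{-1}]$ and $V=\bigoplus_{k=1}^{m+n}\cZ v_k$, where $|v_k|=0$ for $k\le m$ and $|v_k|=1$ for $k>m$. The Iwahori-Hecke algebra $\cH_{\cZ,r}$ has generators $T_1,\dots,T_{r-1}$, subject to the braid relations and $(T_i-q)(T_i+q^{-1})=0$. In the sign $q$-permutation representation \cite{Mit}, $T_i$ acts on the factors $i$ and $i+1$ of $V^{\otimes r}$ by
\begin{equation}\label{T}
(v_k\otimes v_l)T=
\begin{cases}
q\,v_k\otimes v_k&\text{if $k=l\le m$,}\\
-q^{-1}v_k\otimes v_k&\text{if $k=l>m$,}\\
(-1)^{|v_k||v_l|}v_l\otimes v_k+(q-q^{-1})v_k\otimes v_l&\text{if $k<l$,}\\
(-1)^{|v_k||v_l|}v_l\otimes v_k&\text{if $k>l$.}
\end{cases}
\end{equation}
The generators $e_i$ and $f_i$ of $U_q^\sigma(\gl(m,n))$ act on $V$ as the matrix units $v_{i+1}\mapsto v_i$ and $v_i\mapsto v_{i+1}$. They act on $V^{\otimes r}$ by
\begin{equation}\label{ef}
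\sum_{k=1}^r\sigma_i^{\otimes k-1}\otimes e_i\otimes(K_i^{-1})^{\otimes r-k},
\qquad
\sum_{k=1}^r(\sigma_iK_i)^{\otimes k-1}\otimes f_i\otimes1^{\otimes r-k}.
\end{equation}
Here $K_i$ is a Cartan generator, acting diagonally by powers of $q$. The element $\sigma_m=\sigma$ is the parity operator, and $\sigma_i=1$ for $i\ne m$. The two actions commute.

Let $U$ be the Lusztig $\cZ$-form of $U_q^\sigma(\gl(m,n))$. It is the Hopf subalgebra generated by $\sigma$, the Cartan generators and their Gaussian binomials, $e_m$, $f_m$, and the divided powers $e_i^{(s)},f_i^{(s)}$ for $i\ne m$. For $i=m$ we allow only $s=1$. The weight of a basis tensor is $\nu=(\nu_1,\dots,\nu_{m+n})$, where $\nu_k$ counts the factors $v_k$. The image of $U$ contains the projections onto the weight spaces.

For a commutative $\cZ$-algebra $F$ we put
\[
\cC_{F,r}=\End_{U\otimes F}(V_F^{\otimes r}).
\]
If $F$ is a field of characteristic different from $2$ and $q$ maps to $1$, then $U$ acts as the distribution algebra of $\GL(m|n)$. In that case $\cC_{F,r}=\End_{\GL(m|n)}(V_F^{\otimes r})$; see \cite[Section 3]{BK}.

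Let $F$ be a field and $\xi$ the image of $q$. The quantum characteristic is the least $\ell>0$ with $1+\xi^2+\dots+\xi^{2\ell-2}=0$, if there is one.

\begin{Prop}\label{semi}
We have $\dim\cC_{F,r}\ge c(m,n;r)$. If the quantum characteristic is $\ell$, then there is $\zeta\in\mathbb{C}$, with $\zeta^2$ of order $\ell$, such that the specialization $q\mapsto\zeta$ satisfies $\dim\cC_{F,r}\ge\dim\cC_{\mathbb{C},r}$ for all $r$.
\end{Prop}
\begin{proof}
The image of $U$ in $\End_\cZ(V^{\otimes r})$ is a finitely generated $\cZ$-module. Hence $\cC_{F,r}$ is the kernel of the specialization of one matrix over $\cZ$. The rank of a matrix cannot increase under specialization, so the first claim follows from \eqref{generic}.

Let $\Phi_\ell$ be the cyclotomic polynomial. Then $\Phi_\ell(\xi^2)=0$, so $\xi$ is a root of an irreducible factor of $\Phi_\ell(q^2)$ in $\mathbb{Z}[q]$. Let $\zeta$ be a complex root of that factor. The map $\cZ\to F$ factors through $\mathbb{Z}[\zeta]$, which gives the second claim.
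\end{proof}

\begin{Theo}\label{small}
If $\min(m,n)\le1$, then $\dim\cC_{F,r}=c(m,n;r)$ for every field $F$, every $\xi\in F^\times$ and every $r$.
\end{Theo}
\begin{proof}
Suppose that $m\ge1$ and $n\le1$. Write $M=V_F^{\otimes r}$. Let $M_\nu^+$ be the space of vectors of weight $\nu$ killed by all $e_i^{(s)}$ with $s>0$. Let $M_\nu^-$ be the part of weight $\nu$ in $\sum_{i,\,s>0}f_i^{(s)}M$. By \eqref{ef}, the transpose of $f_i^{(s)}$ in the basis of tensors is, on each weight space, a unit multiple of $e_i^{(s)}$. Hence $\dim M_\nu/M_\nu^-=\dim M_\nu^+$.

Order the weights lexicographically. If an element of $\cC_{F,r}$ vanishes on all weight spaces above $\nu$, then it kills $M_\nu^-$ and maps $M_\nu$ into $M_\nu^+$. Filtering $\cC_{F,r}$ by these vanishing conditions, we get
\begin{equation}\label{bound}
\dim\cC_{F,r}\le\sum_\nu(\dim M_\nu^+)^2 .
\end{equation}

Assume $M_\nu^+\ne0$. Highest weights for the even part are dominant, so $\nu_1\ge\dots\ge\nu_m$. Suppose that $n=1$, $\nu_m=0$ and $\nu_{m+1}>0$. Then $e_m$ sends distinct basis tensors of weight $\nu$ to nonzero vectors with disjoint supports. So it is injective on $M_\nu$, a contradiction. Therefore
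\[
\pi(\nu)=(\nu_1,\dots,\nu_m,1^{\nu_{m+1}})
\]
belongs to $H(m,n;r)$, where $\nu_{m+1}=0$ if $n=0$. It determines $\nu$.

Write $w\in M_\nu^+$ as $\sum_jw_j\otimes v_j$, and take the largest $j$ with $w_j\ne0$. The coefficient of $v_j$ in $e_i^{(s)}w$ is a unit multiple of $e_i^{(s)}w_j$, so $w_j$ is killed by all $e_i^{(s)}$. With $\epsilon_j$ the weight of $v_j$, this gives
\[
\dim M_\nu^+\le\sum_j\dim(V_F^{\otimes r-1})^+_{\nu-\epsilon_j}.
\]
The nonzero terms on the right correspond to distinct removable boxes of $\pi(\nu)$. By induction $\dim M_\nu^+\le d(\pi(\nu))$. Now \eqref{bound} and Proposition \ref{semi} give the equality.

If $m\le1$ and $n\ge1$, we exchange the roles of $e_i$ and $f_i$ and read the indices in the opposite order. The same argument gives the bound $c(n,m;r)=c(m,n;r)$.
\end{proof}

\section{The sign $q$-permutation representation at a root of unity}
From now until Theorem \ref{main}, the base field is $\mathbb{C}$ and $q=\zeta$, where $\zeta^2$ has order $\ell\ge3$. We write $\cH=\cH_r$, $\cC_r$ and $V$ for the specializations, and put $\cO=\mathbb{C}[[q-\zeta]]$. Modules over $\cH$ are finite dimensional right modules.

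The algebra $\cH$ and its parabolic subalgebras are symmetric. Hence projective modules are injective, and induction is both left and right adjoint to restriction. We write $Z\circ Z'$ for the module induced from the outer tensor product $Z\boxtimes Z'$.

For a composition $\beta$ we put
\[
x_\beta=\sum_{w\in\mathfrak{S}_\beta}q^{l(w)}T_w,\qquad
y_\beta=\sum_{w\in\mathfrak{S}_\beta}(-q)^{-l(w)}T_w .
\]
An element of type $(m,n)$ is a product $z=x_\beta y_\gamma$, where $\beta$ has $m$ parts, $\gamma$ has $n$ parts, $|\beta|+|\gamma|=r$, and $y_\gamma$ is placed on the last $|\gamma|$ letters. Zero parts are allowed. By \eqref{T}, each weight space of $V^{\otimes r}$ is induced from a one dimensional module of a parabolic subalgebra. Reordering the parts conjugates that subalgebra. Hence the weight spaces are isomorphic to the modules $z\cH$ with $z$ of type $(m,n)$.

We represent a partition $\pi$ by the set of beads $\{\pi_k-k+s\mid k\ge1\}\subset\mathbb{Z}$, for some shift $s$. The other integers are gaps, and the classes modulo $\ell$ are runners. The length of a row is the number of gaps below its bead. We shift contents so that the last box of a row has the position of its bead as content. Moving a bead from $x-\ell$ to $x$ adds a ribbon with contents $(x-\ell,x]$. The number of rows of the ribbon is one more than the number of beads passed.

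For an $\ell$-core, let $g_1<\dots<g_\ell$ be the lowest gaps on the runners, and number the runners accordingly. Let $\w{j}$ be obtained by moving the bead $g_j-\ell$ to $g_j$. The added ribbon has $\ell-j+1$ rows. For the empty core, $\w{j}$ is the hook $h_j=(j,1^{\ell-j})$.

We use the following standard facts, with the conventions of \cite{Mat}.
\begin{enumerate}
\item[(H1)]
Let $S^\pi$ be the Specht modules. The simple modules $D^\alpha$ are labelled by the $\ell$-restricted partitions. We have $[S^\alpha:D^\alpha]=1$, and $[S^\pi:D^\alpha]\ne0$ implies $\pi\trianglerighteq\alpha$. Also $D^\alpha x_\alpha\ne0$, and $D^\alpha x_\beta\ne0$ implies $\alpha\trianglerighteq\beta$.
\item[(H2)]
The elements $m_{\mathfrak{st}}=T_{w(\mathfrak{s})^{-1}}x_\pi T_{w(\mathfrak{t})}$ form the Murphy basis of $\cH$. Here $\mathfrak{s},\mathfrak{t}$ are standard tableaux of a common shape $\pi$, and $w(\mathfrak{t})$ carries the row reading tableau to $\mathfrak{t}$. Those with $\pi_1\ge j$ span a two sided ideal $J_j$. Put $x_j=x_{(j,1^{r-j})}$. By the semistandard basis theorem, $\cH x_j$ is spanned by the $m_{\mathfrak{st}}$ such that $1,\dots,j$ lie in the first row of $\mathfrak{t}$. The same holds for $x_j\cH$ and $\mathfrak{s}$.
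\item[(H3)]
A projective module $P$ lifts to $\cO$. It is determined by the character $\ch P$ of its generic fibre, which we write as a sum of partitions. The projective cover of a simple module $D$ has $\ch P(D)=\sum_\pi[S^\pi:D]\,\pi$. Twisting by the automorphism $\#:T_i\mapsto-T_i^{-1}$ conjugates the partitions in a character.
\item[(H4)]
The blocks correspond to the $\ell$-cores. A block of weight zero is a matrix algebra. In a block of weight one, the indecomposable projective modules have the characters $\w{j}+\w{j+1}$ and the heads $D^{\w{j}}$, for $1\le j<\ell$ (see also \cite{Geck}).
\item[(H5)]
(Jantzen-Schaper formula \cite{JM}.) For $\alpha\ne\pi$, we have $[S^\pi:D^\alpha]=0$ if and only if
\[
\sum_{\tau\triangleleft\pi}\gamma_{\pi\tau}[S^\tau:D^\alpha]=0 .
\]
The coefficient $\gamma_{\pi\tau}$ is zero unless $\tau$ arises from $\pi$ by replacing two beads $x,x'$ with two beads $y,y'$. In that case it is $\pm(\ord[x-y]-\ord[x-y'])$, where $\ord$ is the order of vanishing of a quantum integer at $\zeta$.
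\end{enumerate}

For an $\cH_r$-module $Z$, we define
\[
N(Z)=\{g\in\Hom_{\cH}(Z,V^{\otimes r})\mid g\text{ factors through a projective module}\}.
\]
This is a contravariant functor with values in $\End_\cH(V^{\otimes r})$-modules, and hence in $U$-modules. We call a simple module $D$ \emph{$(m,n)$-visible} if $Dz\ne0$ for some $z$ of type $(m,n)$. This property persists when $m$ is increased. Moreover, $D$ is $(m,n)$-visible if and only if $D^\#$ is $(n,m)$-visible.

\begin{Prop}\label{N}
\begin{enumerate}
\item $N$ sends surjections to injections and injections to surjections. For an idempotent $\eta$ we have $N(\eta\cH)=V^{\otimes r}\eta$.
\item There is a natural isomorphism of vector spaces $N(Z\circ Z')\cong N(Z)\otimes N(Z')$.
\item For a simple module $D$, we have $N(D)\ne0$ if and only if $D$ is $(m,n)$-visible.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) holds because projective modules are injective.

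For (2), embed $Z$ and $Z'$ in projective modules $P$ and $P'$. Then $N(Z)$ is the image of the restriction map $\Hom(P,V^{\otimes r})\to\Hom(Z,V^{\otimes r})$. The same description holds for $Z'\subset P'$ and for $Z\circ Z'\subset P\circ P'$. By adjunction, the third restriction map is the tensor product of the first two.

For (3), a map $D\to z\cH$ factors through a projective module if and only if it factors through $\cH\to z\cH$, $h\mapsto zh$. Such maps form the space $z\Hom_\cH(D,\cH)\cong zD^*$. It is nonzero exactly when $Dz\ne0$.
\end{proof}

The next criterion is a form of the condition found by Brundan-Kujawa \cite{BK} in their classification of simple polynomial supermodules; see \cite{DLZ} for the quantum case. We give a proof inside $\cH$. Put $\alpha_{>m}=(\alpha_{m+1},\alpha_{m+2},\dots)$.

\begin{Prop}\label{crit}
$D^\alpha$ is $(m,n)$-visible if and only if every partition in $\ch P(D^{\alpha_{>m}})$ has at most $n$ columns.
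\end{Prop}
\begin{proof}
By (H1), a simple module is $(n,0)$-visible if and only if its label has at most $n$ rows. This holds if and only if all partitions in the character of its projective cover have at most $n$ rows. Twisting by $\#$ proves the case $m=0$. It remains to show, for $m\ge1$, that $D=D^\alpha$ is $(m,n)$-visible if and only if $D^{\alpha_{>1}}$ is $(m-1,n)$-visible.

Let $\cH^{>j}$ be the parabolic subalgebra on the letters $j+1,\dots,r$. If $1,\dots,j$ lie in the first row of $\mathfrak{t}$, then $T_{w(\mathfrak{t})}\in\cH^{>j}$. So (H2) gives
\begin{equation}\label{murphy}
J_{j+1}x_j\subset\cH x_{j+1}\cH^{>j},\qquad
x_j\cH x_j\subset x_j\cH^{>j}+J_{j+1}.
\end{equation}

Suppose that $Dx_jz\ne0$ for some $z\in\cH^{>j}$ of type $(m-1,n)$. Then $j\le\alpha_1$ by (H1). If $j<\alpha_1$, then $x_\alpha\in J_{j+1}$, so $D=DJ_{j+1}$. By \eqref{murphy} we get $Dx_{j+1}\cH^{>j}z\ne0$. The decomposition into double cosets gives
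\[
\cH^{>j}z\subset\sum_{z'}\cH^{>j+1}z'\,\cH^{>j},
\]
where $z'\in\cH^{>j+1}$ runs over the elements of type $(m-1,n)$ obtained by lowering one part of $z$ by one. Since $x_{j+1}$ commutes with $\cH^{>j+1}$, we have $Dx_{j+1}z'\ne0$ for some $z'$. Repeating this step, we see that $D$ is $(m,n)$-visible if and only if $Dx_{\alpha_1}z\ne0$ for some $z\in\cH^{>\alpha_1}$ of type $(m-1,n)$.

Now let $j=\alpha_1$, so that $DJ_{j+1}=0$. For $0\ne v\in Dx_j$, we get $Dx_j=v\cH x_j\subset v\cH^{>j}$ from \eqref{murphy}. Thus $Dx_j$ is a simple $\cH^{>j}$-module. By (H1), it is not killed by $x_{\alpha_{>1}}$, and it is killed by $x_\tau$ for every $\tau\triangleright\alpha_{>1}$. Hence it is isomorphic to $D^{\alpha_{>1}}$.
\end{proof}

\section{A block of weight two}
In this section we assume $m,n\ge2$ and $m+n>\ell$. Then we can choose integers $a,b$ with
\[
a+b=\ell+1,\qquad 2\le a\le n,\qquad 2\le b\le m .
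\]
Let $\kappa$ be the $\ell$-core whose lowest gaps are
\begin{equation}\label{core}
g_j=
\begin{cases}
j-a-(n-a+1)\ell&\text{if $j=1$,}\\
j-a-\ell&\text{if $1<j<a$,}\\
0&\text{if $j=a$,}\\
j-a+\ell&\text{if $a<j<\ell$,}\\
j-a+(m-b+1)\ell&\text{if $j=\ell$.}
\end{cases}
\end{equation}
Thus $g_{a-1}<-\ell$ and $g_{a+1}>\ell$. There are exactly $m-1$ beads at positive positions and exactly $n-1$ gaps below $-\ell$. The positions $-\ell,\dots,-a$ are beads, and the positions $1-a,\dots,0$ are gaps. The core $\kappa$ is neither a row nor a column, so $d(\kappa)\ge2$.

Put $r_0=|\kappa|+2\ell$. A partition of $r_0$ with core $\kappa$ is obtained by two moves. For $i<j$, let $[i,j]$ be the one obtained by a move on each of the runners $i$ and $j$. There are two partitions with both moves on runner $a$:
\[
\lambda:\ \text{the bead $-2\ell$ is replaced by $0$},\qquad
\mu:\ \text{the bead $-\ell$ is replaced by $\ell$}.
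\]
Conjugation of partitions is given by $x\mapsto-\ell-x$, with beads and gaps exchanged. It turns $g_j$ into $-g_{\ell+1-j}$. So it carries this construction for $(m,n,a,b)$ to the one for $(n,m,b,a)$, and it exchanges $\lambda$ and $\mu$. We refer to this as symmetry.

Let $\mathsf{B}$ be the block of $\cH_{r_0}$ with core $\kappa$. Let $\mathsf{B}'$ be the block of $\cH_{r_0-\ell}\otimes\cH_\ell$ with cores $\kappa$ and $\emptyset$. Restriction and induction, followed by projection to these blocks, give exact functors
\[
R:\mathsf{B}\text{-mod}\to\mathsf{B}'\text{-mod},\qquad
I:\mathsf{B}'\text{-mod}\to\mathsf{B}\text{-mod},
\]
which are adjoint on both sides. We use the same letters for the maps on characters.

\begin{Prop}\label{res}
\begin{enumerate}
\item $R\lambda=R\mu=\w{a}\boxtimes h_a$.
\item If $i\le a\le j$ and $i<j$, then $R[i,j]=\w{i}\boxtimes h_j+\w{j}\boxtimes h_i$.
\item If both moves of $\pi$ are on runners $>a$, then every term $\w{i}\boxtimes h_j$ of $R\pi$ has $i,j>a$. The same holds with $<$ in place of $>$.
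\end{enumerate}
\end{Prop}
\begin{proof}
The coefficient of $\w{i}\boxtimes h_j$ in $R\pi$ is the multiplicity of $h_j$ in the skew character $\pi/\w{i}$. A ribbon contains exactly one hook character, with multiplicity one, namely the hook with the same number of rows. Also, $\w{i}\subset\pi$ forces the whole interval $(g_i-\ell,g_i]$ to occur among the contents of $\pi/\kappa$.

(1) The contents of $\lambda/\kappa$ and $\mu/\kappa$ form the intervals $(-2\ell,0]$ and $(-\ell,\ell]$. So only $i=a$ occurs. The second move is $-2\ell\to-\ell$ or $0\to\ell$. It passes one bead on each runner $>a$ and no other bead. Hence the added ribbon has $\ell-a+1$ rows.

(2) Since $g_j-g_i>\ell$, the contents form two intervals of length $\ell$ which are not adjacent. So only $\w{i}$ and $\w{j}$ are contained in $[i,j]$, and neither move changes the beads passed by the other.

(3) All contents of $\pi/\kappa$ exceed $g_{a+1}-2\ell\ge1-\ell$, so $i>a$. The $\ell$ boxes of $\pi/\w{i}$ have distinct contents modulo $\ell$, because the two partitions have the same core. The last box of each row of $\pi/\w{i}$ gives a bead of $\pi$ above $-\ell$, and all such beads lie on runners $>a$. Hence $\pi/\w{i}$ has at most $\ell-a$ rows. So does $h_j$, which means $j>a$. The other half follows by symmetry.
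\end{proof}

By (H4), there are indecomposable projective modules $P_\pm$ of $\cH_{r_0-\ell}$ and $Q_\pm$ of $\cH_\ell$ with
\[
\ch P_\pm=\w{a}+\w{a\pm1},\qquad \ch Q_\pm=h_a+h_{a\pm1}.
\]
Let $X_\pm$ and $Y_\pm$ be their heads. The composition factors of $S^{\w{a}}$ are $X_+,X_-$, and those of $S^{h_a}$ are $Y_+,Y_-$. Proposition \ref{res} covers all partitions in $\mathsf{B}$, so Frobenius reciprocity gives
\begin{align}
\ch I(P_\pm\boxtimes Q_\mp)&=\lambda+\mu+[a-1,a]+[a,a+1]+[a-1,a+1],\label{mixed}\\
\ch I(P_+\boxtimes Q_+)&=\lambda+\mu+2[a,a+1]+\Pi_+,\label{plus}\\
\ch I(P_-\boxtimes Q_-)&=\lambda+\mu+2[a-1,a]+\Pi_-.\label{minus}
\end{align}
Here $\Pi_+$ (resp.\ $\Pi_-$) is a sum of partitions with both moves on runners $>a$ (resp.\ $<a$).

\begin{Prop}\label{simple}
The block $\mathsf{B}$ has simple modules $C$, $D_+$ and $D_-$ with the following properties.
\begin{enumerate}
\item $C=D^{[a-1,a]}$ and $I(X_+\boxtimes Y_-)\cong C\cong I(X_-\boxtimes Y_+)$.
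\item $D_+=D^\lambda$, the module $D_-$ corresponds to it under symmetry, and $RD_\pm\cong X_\pm\boxtimes Y_\pm$.
\item No partition occurs in both $\ch P(D_+)$ and $\ch P(D_-)$.
\end{enumerate}
\end{Prop}
\begin{proof}
We use the following remark. Let $\pi\ne\tau$ be partitions in $\mathsf{B}$. Suppose that the lowest position where they differ is a gap of $\pi$, or that the highest such position is a bead of $\tau$. Then $\pi$ does not dominate $\tau$. This follows by comparing lexicographically the conjugates or the partitions themselves.

(1) By \eqref{mixed}, the modules $I(P_+\boxtimes Q_-)$ and $I(P_-\boxtimes Q_+)$ are isomorphic. Call this module $P$. Comparing characters by Proposition \ref{res}, we get
\begin{equation}\label{RP}
RP\cong(P_+\boxtimes Q_-)\oplus(P_-\boxtimes Q_+).
\end{equation}
For every partition $\pi$ in \eqref{mixed}, the character $R\pi$ is nonzero and invariant under $\w{i}\boxtimes h_j\mapsto\w{j}\boxtimes h_i$. Neither summand in \eqref{RP} has an invariant character. Hence every nonzero summand $P'$ of $P$ satisfies $RP'=RP$, and so $P$ is indecomposable.

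Let $C$ be the head of $P$. The lowest position where $[a-1,a]$ differs from another term of \eqref{mixed} is $g_{a-1}-\ell$ or $-\ell$, and it is a gap of $[a-1,a]$. By (H1) and the remark, the label of $C$ is $[a-1,a]$.

By adjunction, $[RZ:X_\pm\boxtimes Y_\mp]=[Z:C]$ for every $\mathsf{B}$-module $Z$. Hence every simple submodule and every simple quotient of $I(X_\pm\boxtimes Y_\mp)$ is isomorphic to $C$. The multiplicity of $C$ in this module is $\dim\Hom(RP,X_\pm\boxtimes Y_\mp)=1$. Therefore the module is $C$.

(2) By Proposition \ref{res}(1), $RS^\lambda$ has the four composition factors $X_\pm\boxtimes Y_\pm$ and $X_\pm\boxtimes Y_\mp$, each once. Let $D_+$ be the composition factor of $S^\lambda$ such that $X_+\boxtimes Y_+$ occurs in $RD_+$. Then $P(D_+)$ is a summand of $I(P_+\boxtimes Q_+)$. The label of $D_+$ occurs in \eqref{plus} and is dominated by $\lambda$. The lowest position where $\lambda$ differs from another term of \eqref{plus} is its gap $-2\ell$. So $D_+=D^\lambda$.

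We apply (H5) to $S^\mu$ and $D^\lambda$. Let $\tau\ne\lambda,\mu$ be a term of \eqref{plus}. The highest position where $\tau$ differs from $\mu$ is a bead of $\tau$, at a position $\ge g_{a+1}>\ell$. So $\mu$ does not dominate $\tau$, and only $\lambda$ can contribute to the sum. The partition $\lambda$ arises from $\mu$ by replacing the beads $\ell,-2\ell$ with $0,-\ell$. Thus
\[
\gamma_{\mu\lambda}=\pm(\ord[\ell]-\ord[2\ell])=0 .
\]
It follows that $\mu$ does not occur in $\ch P(D_+)$.

In particular $D_+\not\cong C$, so $X_\pm\boxtimes Y_\mp$ does not occur in $RD_+$. If $X_-\boxtimes Y_-$ occurred, then $P(D_+)$ would also be a summand of $I(P_-\boxtimes Q_-)$. By \eqref{plus} and \eqref{minus} its character would be $\lambda$. This is impossible, since $R\lambda$ is not the character of a projective module. Hence $RD_+\cong X_+\boxtimes Y_+$.

Symmetry and the twist by $\#$ give a simple module $D_-$ with $RD_-\cong X_-\boxtimes Y_-$. Its projective cover is a summand of $I(P_-\boxtimes Q_-)$, and $\lambda$ does not occur in $\ch P(D_-)$.

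(3) The only common terms of \eqref{plus} and \eqref{minus} are $\lambda$ and $\mu$, and we have excluded both.
\end{proof}

\begin{Prop}\label{vis}
$N(C)\ne0$ and $N(D_+)=N(D_-)=0$.
\end{Prop}
\begin{proof}
We use Proposition \ref{N}(3), Proposition \ref{crit} and (H4). Deleting the first $k$ rows of a partition means deleting its $k$ highest beads.

Case 1: the module $C$. The $m$ highest beads of $[a-1,a]$ are those at positions $\ge0$. After deleting them we have a partition of weight one. Its core has the lowest gaps
\[
g_1<\dots<g_{a-1}<-\ell<1<\dots<b-1 .
\]
Relative to this core the partition is $\w{a-1}$, so the projective character to be examined is $\w{a-1}+\w{a}$. In both partitions the highest bead is $-a$, and there are $n$ gaps below it. Hence $C$ is $(m,n)$-visible.

Case 2: the module $D_+$. Delete the $k=m+b-1$ beads of $\lambda$ which lie above $-\ell$. We again have a partition of weight one. Its core has the lowest gaps
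\[
g_1<\dots<g_{a-1}<-\ell<1-\ell<\dots<b-1-\ell .
\]
Relative to this core the partition is $\w{a}$, so the projective character contains $\w{a+1}$. In $\w{a+1}$ the bead $1-\ell$ lies above $n+1$ gaps: the $n-1$ gaps of $\kappa$ below $-\ell$, together with $-\ell$ and $1-2\ell$. Hence $D_+$ is not $(k,n)$-visible. Since $k\ge m$, it is not $(m,n)$-visible.

Case 3: the module $D_-$. This follows from Case 2 by symmetry.
\end{proof}

\section{Endomorphisms of the tensor space which do not lift}
We keep the assumptions of Section 4. Let $\Sigma_r\subset\cC_r$ be the image of $\cC_{\cO,r}$ under reduction. We call its elements \emph{liftable}. The module $\cC_{\cO,r}$ is a direct summand of $\End_\cO(V_\cO^{\otimes r})$ of rank $c(m,n;r)$. Hence $\Sigma_r$ is a subalgebra of dimension $c(m,n;r)$. It contains the image of $\cH_r$.

Let $\eta_\pm\in\cH_{r_0}$ be idempotents with $\eta_\pm\cH\cong P(D_\pm)$, and put $M=V^{\otimes r_0}$.

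\begin{Prop}\label{phi}
There is a nonzero $U$-homomorphism $M\eta_-\to M\eta_+$. Its extension $\varphi\in\cC_{r_0}$ by zero on $M(1-\eta_-)$ is not liftable.
\end{Prop}
\begin{proof}
The lift of $Q_+$ has a quotient lattice with character $h_a$. Its reduction $W$ has simple head, so we have a nonsplit sequence
\begin{equation}\label{W}
0\to Y_-\to W\to Y_+\to0 .
\end{equation}

We first show that $N$ is exact on \eqref{W}. The proper parabolic subalgebras of $\cH_\ell$ are semisimple. So $V^{\otimes\ell}$ is the direct sum of a projective module $Q$ and of one dimensional modules. Let $L$ be one dimensional. If a nonzero map $Z\to L$ factors through a projective module, then it lifts to a surjection $Z\to P(L)$, and $P(L)$ is a summand of $Z$. The three modules in \eqref{W} are proper quotients of indecomposable projective modules, so this cannot happen for them. Hence on these modules $N=\Hom(-,Q)$, which is exact.

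Apply $I(X_\pm\boxtimes-)$ to \eqref{W}. By Proposition \ref{simple}(1) we obtain
\begin{gather}
0\to C\to I(X_+\boxtimes W)\to I(X_+\boxtimes Y_+)\to0,\label{s1}\\
0\to I(X_-\boxtimes Y_-)\to I(X_-\boxtimes W)\to C\to0.\label{s2}
\end{gather}
These are block components of the sequences obtained by applying $X_\pm\circ-$ to \eqref{W}. By Proposition \ref{N}(2), $N$ is exact on both.

By Proposition \ref{simple}(2) and adjunction, $D_+$ embeds in $I(X_+\boxtimes Y_+)$. Pulling back \eqref{s1} gives
\[
0\to C\to E_+\to D_+\to0 .
\]
This does not split, because
\[
\Hom(D_+,I(X_+\boxtimes W))=\Hom(X_+\boxtimes Y_+,X_+\boxtimes W)=0 .
\]
So $E_+$ is a quotient of $P(D_+)$, and $N(E_+)$ embeds in $M\eta_+$.

We claim that the surjection $N(E_+)\to N(C)$ is bijective. An element of its kernel extends to an element of $N(I(X_+\boxtimes W))$ which vanishes on $C$. By exactness on \eqref{s1}, the extension comes from an element of $N(I(X_+\boxtimes Y_+))$. The restriction of the latter to $D_+$ lies in $N(D_+)=0$. This proves the claim, and we get an injection $N(C)\to M\eta_+$.

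Dually, $D_-$ is a quotient of $I(X_-\boxtimes Y_-)$. Pushing out \eqref{s2} gives
\[
0\to D_-\to E_-\to C\to0 .
\]
This does not split, because $\Hom(X_-\boxtimes W,X_-\boxtimes Y_-)=0$. So $E_-$ embeds in $P(D_-)$, and $M\eta_-$ maps onto $N(E_-)$. An element of $N(E_-)$ vanishes on $D_-$, since $N(D_-)=0$. Its pullback to $I(X_-\boxtimes W)$ therefore vanishes on $I(X_-\boxtimes Y_-)$. By exactness on \eqref{s2}, it comes from $N(C)$. Hence $N(C)\to N(E_-)$ is bijective.

We have constructed $U$-homomorphisms
\[
M\eta_-\twoheadrightarrow N(C)\hookrightarrow M\eta_+ .
\]
Their composite is nonzero by Proposition \ref{vis}.

Finally, lift $\eta_\pm$ to idempotents $\tilde\eta_\pm$ over $\cO$, and let $K$ be the fraction field of $\cO$. By Proposition \ref{simple}(3), $\tilde\eta_-\cH_{K,r_0}\tilde\eta_+=0$. By generic Schur-Weyl reciprocity \cite[Theorem 4.4]{Mit}, every element of $\cC_{K,r_0}$ is given by an element of $\cH_{K,r_0}$. Hence every liftable $\psi$ satisfies $\psi(w\eta_-)\eta_+=0$ for all $w\in M$. The map $\varphi$ does not satisfy this.
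\end{proof}

To pass to higher degrees we use a partial trace. In the rest of this section, elements of Iwahori-Hecke algebras are regarded as operators on tensor space.

\begin{Prop}\label{contract}
Let $\psi\in\cC_r$, let $1\le s\le r$, and let $g$ be central in $\cH_s$. If $\psi\otimes g$ is liftable, then so is $\psi\,(1^{\otimes r-s}\otimes g)$.
\end{Prop}
\begin{proof}
The square of the antipode of $U$ multiplies $e_i$ and $f_i$ by mutually inverse units of $\cZ$, and fixes $\sigma$ and the Cartan generators. So there is a $U$-isomorphism $V\cong V^{**}$ over $\cZ$, given by a diagonal matrix $G$ with unit entries. Evaluation and coevaluation then give the partial trace on the last factor,
\[
\operatorname{Tr}(f)=(\mathrm{id}\otimes\mathrm{tr})\big((1\otimes G)f\big).
\]
It preserves $U$-linearity over every $\cZ$-algebra, and hence preserves liftability. It is left and right linear over the operators on the other factors. For $T$ in \eqref{T}, the operator $\operatorname{Tr}(T)$ is a scalar $u$, since $V$ is absolutely simple over $\mathbb{Q}(q)$. When we compute it on $v_{m+n}$, only the term $v_{m+n}\otimes v_{m+n}$ contributes. So $u$ is a unit.

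Write $g_t$ for $g$ acting on the factors $t+1,\dots,t+s$, and extend $\psi$ by the identity. We show by descending induction that $\psi g_t\in\Sigma_{t+s}$ for $r-s\le t\le r$. The case $t=r$ is the hypothesis.

Let $t<r$. Put $c'=T_{t+1}\cdots T_{t+s-1}$ and $c=c'T_{t+s}$. The braid relations give $g_{t+1}c=cg_t$. Since $g$ is central,
\[
\operatorname{Tr}(\psi g_{t+1}c)=\operatorname{Tr}(\psi c'T_{t+s}g_t)=u\,\psi c'g_t=u\,\psi g_tc' .
\]
The left side is liftable by induction, and $c'$ is invertible in the Iwahori-Hecke algebra. So $\psi g_t$ is liftable.
\end{proof}

\begin{Theo}\label{main}
Let $F$ be any field, and let $\xi\in F^\times$ have quantum characteristic $\ell$. Assume $m,n\ge2$ and $3\le\ell<m+n$. Let $\kappa$ be the core \eqref{core} and $r_0=|\kappa|+2\ell$. Then for every $r\ge r_0$,
\[
\dim\cC_{F,r}\ \ge\ c(m,n;r)+d(\kappa)^{2\lfloor(r-r_0)/|\kappa|\rfloor}.
\]
\end{Theo}
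\begin{proof}
By Proposition \ref{semi} we may assume $F=\mathbb{C}$ and $\xi=\zeta$. Put $k=|\kappa|$. Let $\varepsilon$ be the central idempotent of the block of $\cH_k$ with core $\kappa$. Then $A=\varepsilon\cH_k$ is a matrix algebra of dimension $d(\kappa)^2$.

By the rule for ribbons used in Proposition \ref{res}, the component of $S^\kappa\circ Q_-$ with core $\kappa$ has character $\w{a}+\w{a-1}$. So it is $P_-$, and $P(D_-)$ is a summand of $S^\kappa\circ Q_-\circ Q_-$. Hence $\eta_-$ lies in the two sided ideal generated by $\varepsilon\otimes1^{\otimes2\ell}$. The same ideal is generated by the conjugate element $\varepsilon'=1^{\otimes2\ell}\otimes\varepsilon$.

It follows that $\varphi=\sum_i\varphi h_i\varepsilon'h_i'$ with $h_i,h_i'$ in the image of $\cH_{r_0}$. By Proposition \ref{phi}, some $\psi=\varphi h_i\varepsilon'$ is not liftable. It satisfies $\psi\varepsilon'=\psi$.

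Write $r=r_0+jk+t$ with $0\le t<k$. Apply Proposition \ref{contract} $j$ times with $g=\varepsilon$, and then $t$ times with $s=1$ and $g=1$. We find that $\psi\otimes\varepsilon^{\otimes j}\otimes1^{\otimes t}$ is not liftable. Therefore the kernel of
\[
A^{\otimes j}\to\cC_r/\Sigma_r,\qquad h\mapsto\psi\otimes h\otimes1^{\otimes t},
\]
is a proper two sided ideal of the simple algebra $A^{\otimes j}$. So the map is injective, and $\dim\cC_r/\Sigma_r\ge d(\kappa)^{2j}$.
\end{proof}

\begin{Theo}\label{class}
The following conditions on $(m,n)$ are equivalent.
\begin{enumerate}
\item $\min(m,n)\le1$.
\item $\dim\cC_{F,r}=c(m,n;r)$ for all fields $F$, all $\xi\in F^\times$ and all $r$.
\item For every $r$, the dimension of $\End_{\GL(m|n)}(V^{\otimes r})$ in every odd characteristic equals its dimension in characteristic zero.
\end{enumerate}
For a fixed odd prime $p<m+n$, the dimensions in characteristic $p$ and in characteristic zero agree for all $r$ if and only if $\min(m,n)\le1$.
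\end{Theo}
\begin{proof}
Theorem \ref{small} shows that (1) implies (2), and (2) implies (3) on taking $\xi=1$. In characteristic $p$, the element $\xi=1$ has quantum characteristic $p$. So the last statement follows from Theorems \ref{small} and \ref{main}. If $m,n\ge2$, it applies to $p=3$. Hence (3) implies (1).
\end{proof}

\begin{Rem}
For $m=n=2$ and $\ell=3$, we have
\[
\kappa=(3,1,1),\qquad r_0=11,\qquad\lambda=(3,3,2,2,1),\qquad\mu=(5,4,2).
\]
Since $d(\kappa)=6$, the dimension of $\End_{\GL(2|2)}(V^{\otimes r})$ in characteristic $3$ exceeds the one in characteristic zero by at least $36^{\lfloor(r-11)/5\rfloor}$, for every $r\ge11$.
\end{Rem}

\begin{Rem}
For $\ell=3$, Theorems \ref{small} and \ref{main} decide every pair $(m,n)$. For a fixed $\ell\ge4$, they decide all pairs except the finitely many with $m,n\ge2$ and $m+n\le\ell$. We do not treat those pairs, nor the case $\ell=2$ with $m,n\ge2$. We also do not claim that $r_0$ is the smallest degree in which the dimension jumps.
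\end{Rem}

\end{document}
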